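\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}

\title{Existence, Uniqueness, and Uniform Freezing of a Bohmian Scalar Quantum Field in Accelerating FLRW Space-Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\vk}{{\bf k}}
\newcommand{\vx}{{\bf x}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We study the Bohmian field configuration of a free massless scalar quantum field, without ultraviolet cut-off, in an accelerating Friedmann-Lema\^itre-Robertson-Walker (FLRW) space-time with an event horizon. For every Fock space state in which particle number and energy have finite second moments, we prove that the Bohmian dynamics exists and is almost surely unique. We also prove that the field freezes as $t\to\infty$, uniformly in position and length scale, up to a state-independent rescaling of the modes. In a periodic box, any moment of order above 2 ensures that the relative error tends to zero uniformly over all Fourier modes; moments of order below 1 do not suffice. In de Sitter space-time, the error for sufficiently regular states is of order $\ee^{-3Ht}$, which is optimal. This proves, under an explicit condition, the asymptotics for which Tumulka argued in the de Sitter case, and answers his question about other geometries. As to Boltzmann brains, we show that the field's departure from the vacuum motion is square-integrable over the entire future, but that in de Sitter space-time every local field pattern nevertheless recurs forever.
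\end{abstract}

\section{Introduction}

We are concerned with a real scalar quantum field on a space-time with metric
\be
\dd s^2=\dd t^2-a(t)^2\,\dd\sigma^2\,,\qquad t\geq t_0\,,
\en
where $\dd\sigma^2$ is the metric of a complete connected Riemannian 3-manifold $\Sigma$, and $c=\hbar=1$. The main examples are $\RR^3$ and the periodic box $\TT^3=(\RR/2\pi\mathbb{Z})^3$, but the closed and open FLRW models are included. We assume that $a$ is positive and $C^2$, and that
\be\label{A}
\dot a(t_0)>0\,,\qquad \ddot a\geq 0\,,\qquad B(t):=\int_t^\infty\frac{\dd t'}{a(t')}<\infty\,.
\en
The quantity $B(t)$ is the comoving radius of the event horizon. Condition \eqref{A} holds for de Sitter space-time ($a=\ee^{Ht}$), for $a=t^\alpha$ with $\alpha>1$, and for the late era of the $\Lambda$CDM model. The classical field equation is
\be\label{KG}
\ddot\varphi+3\frac{\dot a}{a}\dot\varphi-a^{-2}\Delta\varphi=0\,.
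\en
In the Bohmian theory with a field ontology \cite{Bohm52,Str10}, the wave function $\Psi$ of the quantized field guides an actual field $\varphi(\vx,t)$. We use the model of \cite{HAM95,PNSS12,GST15}, whose preferred foliation consists of the surfaces of constant $t$.

Tumulka \cite{Tum15,Tum18} argued that in de Sitter space-time the Fourier coefficients of the actual field commonly satisfy
\be\label{old}
\varphi_\vk(t)\approx c_\vk\sqrt{1+k^2\ee^{-2Ht}/H^2}\,,\qquad k=|\vk|\,,
\en
with small relative error after a time that does not depend on $\vk$. The uniformity in $\vk$ is essential, since a fixed physical wave length corresponds to ever larger $k$. In \cite{Tum15}, however, this uniformity is an assumption on the trajectories. The existence of the trajectories is taken for granted, and the extension to other FLRW geometries is posed as an open problem.

We address all three points. Let $\cE$ be the operator that adds up, over all quanta, the weight $1+\lfloor k\rfloor$; it is comparable to the particle number plus the comoving energy. If $\langle\cE^2\rangle<\infty$, then the Bohmian motion of all modes together exists, is almost surely unique, and is $|\Psi|^2$ distributed at all times (Theorem~\ref{thm:exist}). When each mode is measured in units of its vacuum fluctuation, the path traversed by the whole configuration after time $t$ has root mean square length $O(B(t))$ (Theorem~\ref{thm:freeze}). If $\Sigma=\TT^3$ and $\langle\cE^s\rangle<\infty$ for some $s>2$, then moreover
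\be\label{new}
\varphi_\vk(t)=c_\vk\,\frac{|f_k(t)|}{|f_k(\infty)|}\,\bigl(1+\varepsilon_\vk(t)\bigr)\,,\qquad
\sup_\vk|\varepsilon_\vk(t)|\to0\quad\text{almost surely},
\en
where the $f_k$ are the classical mode functions. In de Sitter space-time, \eqref{new} is \eqref{old}. Some condition on the state is needed: the uniformity fails for a dense set of states that have $\langle\cE^s\rangle<\infty$ for every $s<1$. We leave open which $s\in[1,2]$ suffice.

Let us relate this to other work. For the vacuum state the trajectories are known explicitly \cite{HAM95,PNSS12,GST15}, and according to \cite{Tum15}, results similar to \eqref{old} were found by Ryssens \cite{Rys12}. The reduction of a single mode to a standard oscillator with a rescaled time goes back to Lewis and Riesenfeld \cite{LR69} and was applied to Bohmian fields by Colin and Valentini \cite{CV13}. Valentini \cite{Val08} bounded the mean displacement of a single mode in an arbitrary entangled state, assuming that the trajectories exist. Our estimate of the path length uses the same averaging idea, applied to all modes at once and after subtracting the vacuum motion. Global existence of Bohmian trajectories is known for finitely many degrees of freedom \cite{BDGPZ95,TT05}; we know of no earlier such theorem for general states of a field without cut-off. Our proof uses tools from the theory of flows of Sobolev vector fields \cite{CDL08,AF09,AT14,ABT18}. The uniqueness theorems of that theory do not apply directly, because the Bohmian velocity is in general not of Sobolev class at the nodes of $\Psi$. The main new steps are a bound on the velocity that remains valid near nodes, a frequency bound for all accelerating universes, and the control of the small denominators $c_\vk$ in \eqref{new}.

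Section~\ref{sec:setup} gives a precise formulation of the model, and Section~\ref{sec:mode} provides the estimates for single modes. The two theorems are stated and proved in Section~\ref{sec:multi}. Section~\ref{sec:sharp} contains examples that mark their limits, and Section~\ref{sec:BB} the consequences for Boltzmann brains.

\section{Model Setup}
\label{sec:setup}

Put $\Omega_k=1+\lfloor k\rfloor$. For each $k\geq0$ choose, measurably in $k$, a complex solution of
\be\label{mode}
\ddot f_k+3\frac{\dot a}{a}\dot f_k+\frac{k^2}{a^2}f_k=0\,,\qquad 2a^3\Im(f_k\dot f_k^*)=1\,.
\en
This choice fixes a vacuum and a Fock space. We require only that, for some constant $A$ and all $k$,
\be\label{M}
|\dot f_k(t_0)|^2\leq A\,\Omega_k\,,\qquad k^3|f_k(t_0)|^2\leq A\,\Omega_k^2\,.
\en
This can always be arranged, for example by $f_k=(2a^2\Omega_k)^{-1/2}$ and $\dot f_k=-\ii\Omega_kf_k/a$ at $t_0$. We write
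\be
r_k=|f_k|\,,\qquad \omega_k=\frac{1}{2a^3r_k^2}\,,\qquad \theta_k(t)=\int_{t_0}^t\omega_k(t')\,\dd t'\,,
\en
so that $f_k=r_k\ee^{-\ii\theta_k}$ up to a constant phase.

By \emph{the de Sitter case} we mean $a=\ee^{Ht}$ with the Bunch-Davies modes $f_k=H(2k^3)^{-1/2}(1-\ii x)\ee^{\ii x}$, $x=k\ee^{-Ht}/H$, for $k>0$, and any $f_0$ obeying \eqref{mode}. These modes satisfy \eqref{M}, and
\be\label{BD}
r_k=H\sqrt{\frac{1+x^2}{2k^3}}\,,\qquad \omega_k=\frac{Hx^3}{1+x^2}\,,\qquad \theta_k(\infty)-\theta_k(t)=x-\arctan x\,.
\en

A real mode amplitude $q$ with wave number $k$ has the Schr\"odinger equation and the equation of motion
\be\label{one}
\ii\partial_t\Psi=\Bigl(-\frac{1}{2a^3}\partial_q^2+\frac{ak^2}{2}q^2\Bigr)\Psi\,,\qquad \dot q=\frac{1}{a^3}\Im\frac{\partial_q\Psi}{\Psi}\,.
\en
For $a=\ee^{Ht}$ these are the equations of \cite{Tum15}, which are written there in terms of $aq$ and conformal time. By \eqref{mode}, one solution is
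\be
\Psi^0=(2\pi)^{-1/4}(f_k^*)^{-1/2}\exp\Bigl[\frac{\ii a^3}{2}\Bigl(\frac{\dot r_k}{r_k}+\ii\omega_k\Bigr)q^2\Bigr]\,,
\en
and $|\Psi^0|^2$ is the centered Gaussian density with variance $r_k^2$. Substituting $z=q/r_k$ and $\Psi=\Psi^0\,F(z,t)$ turns \eqref{one} into
\be\label{oneF}
\ii\partial_tF=\omega_k\bigl(-\partial_z^2+z\partial_z\bigr)F\,,\qquad \dot z=2\omega_k\Im\frac{\partial_zF}{F}\,.
\en
The distribution $|\Psi|^2\dd q$ becomes $|F|^2$ times the standard Gaussian measure. The same substitution works for any finite number of modes, entangled or not. In this form the equations also make sense for infinitely many modes, as follows.

Let $\hh=L^2(\Sigma,\RR)$ and $K=\sqrt{-\Delta}$. We denote by $r(t),\omega(t),\theta(t),\Omega$ the operators obtained by inserting $K$ for $k$. Since $\Omega$ has integer spectrum, $\hh$ has an orthonormal basis with $\Omega e_j=\Omega_je_j$, $j\in\NN$, by which we identify $\hh$ with $\ell^2$. The configuration space is $\RR^\NN$, equipped with the product $\gamma$ of standard Gaussian measures. For each $\psi\in\hh$, the series $z(\psi)=\sum_jz_j\langle e_j,\psi\rangle$ converges for $\gamma$-almost every $z$. A configuration $Z(t)$ represents the field $r(t)Z(t)$; that is,
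\be\label{field}
\varphi(w,t)=Z(t)\bigl(r(t)w\bigr)
\en
is the field smeared with a test function $w$ in the domain of $r(t)$.

We use the standard identification of Fock space with $L^2(\gamma)$ \cite{Jan97}. The annihilation operators are $\partial_j=\partial/\partial z_j$, the number operators are $N_j=\partial_j^*\partial_j$, and $\nabla F=(\partial_jF)_j$. The second quantization $\dd\Gamma(T)$ of an operator $T\geq0$ has the quadratic form $\int\|T^{1/2}\nabla F\|^2\dd\gamma$. We set
\be
\cE=\dd\Gamma(\Omega)=\sum_j\Omega_jN_j\,.
\en
A state is a unit vector $F\in L^2(\gamma)$, and $\langle\cdot\rangle$ denotes expectation values in it. The equations \eqref{oneF} become
\begin{align}
F_t&=\Gamma\bigl(\ee^{-\ii\theta(t)}\bigr)F\,,\label{Schr}\\
\dot Z(t)&=v_t(Z(t))\,,\qquad v_t=2\omega(t)\Im\frac{\nabla F_t}{F_t}\,,\label{guide}
\end{align}
with $v_t=0$ where $F_t=0$. The $|\Psi|^2$ distribution is $\mu_t=|F_t|^2\gamma$. Since $\theta(t)$ commutes with $\Omega$, the moments of $\cE$ do not depend on $t$. In the vacuum $F=1$, $Z$ is constant, so each mode is proportional to $r_k(t)$. We call this the \emph{vacuum motion}.

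A \emph{Bohmian process} is a random continuous path $Z:[t_0,\infty)\to\RR^\NN$ with two properties:
\begin{itemize}
\item[(i)] Almost surely, each coordinate is locally absolutely continuous and satisfies \eqref{guide} for almost every $t$.
\item[(ii)] For every $t$, the distribution of $Z(t)$ is $\mu_t$.
\end{itemize}
By (ii) and Fubini's theorem, it does not matter in (i) which jointly Borel version of $v$ is used. We write $\EE$ for expectation over the process.

\section{Mode-By-Mode Estimates}
\label{sec:mode}

The obstacle to treating general $a(t)$ in \cite{Tum15} was the lack of explicit solutions. The following two lemmas take their place. We assume \eqref{A} and \eqref{M} from now on, except where stated otherwise.

\begin{lem}\label{lem:freq}
There is a constant $C_0$ such that $\omega_k(t)\leq C_0\,\Omega_k/a(t)$ for all $k\geq0$ and $t\geq t_0$.
\end{lem}

\begin{proof}
Let a prime denote $a\,\dd/\dd t$, the derivative with respect to conformal time. Put $h=a'/a=\dot a$, so that $h'\geq0$ and $h\geq h_0:=\dot a(t_0)>0$. Equation \eqref{mode} says that $(af_k)''=(h'+h^2-k^2)af_k$. For $\rho=ar_k$ we have $\theta_k'=a\omega_k=1/(2\rho^2)$, and hence
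\be\label{Ermakov}
\rho''=\frac{1}{4\rho^3}+(h'+h^2-k^2)\rho\,.
\en
Define
\be
J=\min(\rho',0)^2+\frac{1}{4\rho^2}\,,\qquad Q=\rho'^2+\frac{1}{4\rho^2}+(k^2-h^2)\rho^2\,.
\en
Since $a\omega_k\leq2J$, it suffices to bound $J$ by a constant times $\Omega_k$.

When $h\geq k$, $J$ does not increase. Indeed, $J'=-\rho'/(2\rho^3)$ where $\rho'\geq0$, and by \eqref{Ermakov}, $J'=2\rho\rho'(h'+h^2-k^2)$ where $\rho'<0$.

When $h\leq k$, we have $J\leq Q$. From \eqref{Ermakov} we get $Q'=2h'(\rho\rho'-h\rho^2)$, and therefore
\be
\Bigl(\frac{Q}{k+h}\Bigr)'=-\frac{h'}{(k+h)^2}\Bigl[\bigl(\rho'-(k+h)\rho\bigr)^2+\frac{1}{4\rho^2}\Bigr]\leq0\,.
\en
Thus $Q\leq2Q(t_0)$ as long as $h\leq k$.

Since $h$ is non-decreasing, it follows that at all times $J\leq J(t_0)$ if $k\leq h_0$, and $J\leq2Q(t_0)$ if $k>h_0$. To bound the initial values, note that $(\rho'-h\rho)^2+1/(4\rho^2)=a^4|\dot f_k|^2$. This gives $J\leq a^4|\dot f_k|^2$ and, for $h\leq k$,
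\be
Q=a^4|\dot f_k|^2+2h\rho(\rho'-h\rho)+k^2\rho^2\leq2a^4|\dot f_k|^2+2a^2k^2|f_k|^2\,.
\en
Now apply \eqref{M}, using that $\Omega_k/k\leq1+1/h_0$ for $k>h_0$.
\end{proof}

\begin{lem}\label{lem:limit}
For every $k$, the limit $f_k(\infty)$ exists and is non-zero.
\end{lem}

\begin{proof}
Any solution $\xi$ of the differential equation in \eqref{mode} satisfies
\be
a^3(t)\dot\xi(t)=a^3(T)\dot\xi(T)-k^2\int_T^ta\,\xi\,\dd t'\,.
\en
Choose $T$ with $k^2B(T)\leq h_0/2$. Since $\dot a\geq h_0$, we have $\int_T^ta\,\dd t'\leq a(t)^2/(2h_0)$, so
\be
\int_T^t|\dot\xi|\,\dd t'\leq a^3(T)|\dot\xi(T)|\int_T^\infty\frac{\dd t'}{a^3}+\frac14\sup_{[T,t]}|\xi|\,.
\en
Hence $\xi$ is bounded, $\dot\xi$ is integrable, and $\xi(\infty)$ exists. For the solution with $\xi(T)=1$ and $\dot\xi(T)=0$ we obtain $\sup_{[T,\infty)}|\xi|\leq4/3$ and $|\xi(\infty)-1|\leq1/3$. This solution is a linear combination of $f_k$ and $f_k^*$, so $f_k(\infty)\neq0$.
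\end{proof}

By Lemma~\ref{lem:freq}, every $\theta_k(\infty)$ is finite. Thus $\ee^{-\ii\theta(t)}$ converges strongly, and $F_t$ converges in $L^2(\gamma)$ to a state $F_\infty$. We set $\mu_\infty=|F_\infty|^2\gamma$.

\section{General Multi-Mode States}
\label{sec:multi}

\subsection{Existence and Uniqueness}

\begin{thm}\label{thm:exist}
If $\langle\cE^2\rangle<\infty$, then a Bohmian process exists, and its distribution is unique. It is deterministic: the path is almost surely equal to a measurable function of $Z(t_0)$.
\end{thm}

We will use two published results. By a cylinder function we mean a bounded smooth function of finitely many coordinates with bounded gradient.

\emph{Superposition principle} \cite[Theorem 7.1]{AT14}. Let $\nu_u$, $0<u<U$, be a weakly continuous family of probability measures on $\RR^\NN$. Let $c_u$ be a jointly Borel vector field with $\int_0^U\!\int|c_{u,j}|\,\dd\nu_u\,\dd u<\infty$ for each $j$. Suppose that $\frac{\dd}{\dd u}\int\chi\,\dd\nu_u=\int\langle\nabla\chi,c_u\rangle\,\dd\nu_u$ for all cylinder functions $\chi$. Then there is a probability measure on $C([0,U],\RR^\NN)$ with marginals $\nu_u$ that is concentrated on coordinate-wise absolutely continuous integral curves of $c$.

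\emph{Maximal inequality} \cite[p.~73]{Ste70}. For a symmetric Markov semigroup $P_\tau$ and $1<p<\infty$, the map $G\mapsto\mathsf{M}G=\sup_{\tau>0}|P_\tau G|$ is bounded on $L^p$.

Define the (possibly infinite) distance $d(z,z')=\bigl(\sum_j(z_j-z_j')^2/\Omega_j\bigr)^{1/2}$, and let $\lambda$ be the finite measure $\dd t/a(t)$ on $[t_0,\infty)$. The next lemma is a variant of an estimate of Ambrosio, Bru\`e, and Trevisan \cite{ABT18}. The proof is theirs, adapted to the distance $d$ and to the dependence on $t$.

\begin{lem}\label{lem:Lip}
Let $V$ be a separable Hilbert space and $G:[t_0,\infty)\times\RR^\NN\to V$ a Borel map such that $G$ and $\cE^{1/2}G$ lie in $L^2(\lambda\otimes\gamma;V)$. Then there is a Borel function $g\in L^2(\lambda\otimes\gamma)$ with values in $[0,\infty]$ such that
\be\label{Lip}
\|G_t(z)-G_t(z')\|\leq d(z,z')\bigl(g_t(z)+g_t(z')\bigr)
\en
whenever $d(z,z')$, $g_t(z)$, and $g_t(z')$ are finite.
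\end{lem}

\begin{proof}
First fix $t$, and let $G$ be a polynomial in finitely many variables. We may then restrict $d=d(z,z')$ to these variables and assume $d>0$. The semigroup $P_\tau=\ee^{-\tau\cE}$ is given by Mehler's formula
\be
P_\tau G(z)=\int G\bigl(\ee^{-\tau\Omega}z+(1-\ee^{-2\tau\Omega})^{1/2}y\bigr)\,\gamma(\dd y)\,.
\en

For $E\geq0$ we have $1-\ee^{-\tau E}=\int_0^\infty R_\tau(u)\sqrt E\,\ee^{-uE}\dd u$, where
\be
R_\tau(u)=\pi^{-1/2}\bigl(u^{-1/2}-1_{u>\tau}(u-\tau)^{-1/2}\bigr)\,,\qquad\int_0^\infty|R_\tau|\,\dd u=4\sqrt{\tau/\pi}\,.
\en
Applying this to the finitely many eigenvalues of $\cE$ that occur in $G$, we obtain at every point
\be\label{Lip1}
\|G-P_\tau G\|\leq3\sqrt\tau\;\mathsf{M}\|\cE^{1/2}G\|\,.
\en

Next put $S=\bigl(\sum_j\Omega_j\|\partial_jG\|^2\bigr)^{1/2}$, which has the same $L^2(\gamma)$ norm as $\cE^{1/2}G$. Since $\partial_jP_\tau=\ee^{-\tau\Omega_j}P_\tau\partial_j$, the derivative of $P_\tau G$ along the vector $z'-z$ at a point $y$ has norm at most $d\,P_\tau S(y)$. For $y$ on the segment from $z$ to $z'$, the Gaussian measures defining $P_\tau$ at $y$ and at $z$ differ by a shift. Its squared length, in units of the standard deviations, is
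\be
c^2=\sum_j\frac{(y_j-z_j)^2}{\ee^{2\tau\Omega_j}-1}\leq\frac{d^2}{2\tau}\,.
\en
The density of the first measure relative to the second has $L^3$ norm $\ee^{c^2}$. By H\"older's inequality, $P_\tau S(y)\leq\ee^{c^2}\bigl(P_\tau(S^{3/2})(z)\bigr)^{2/3}$. With $\tau=d^2$ this yields
\be\label{Lip2}
\|P_\tau G(z)-P_\tau G(z')\|\leq2d\,\bigl(\mathsf{M}(S^{3/2})(z)\bigr)^{2/3}\,.
\en
By \eqref{Lip1} and \eqref{Lip2}, \eqref{Lip} holds with $g=3\,\mathsf{M}\|\cE^{1/2}G\|+2\bigl(\mathsf{M}(S^{3/2})\bigr)^{2/3}$. The maximal inequality on $(\RR^\NN,\gamma)$ with $p=2$ and $p=4/3$ gives $\|g\|_{L^2(\gamma)}\leq C\|\cE^{1/2}G\|_{L^2(\gamma)}$, with $C$ independent of $G$. If the coefficients of $G$ are Borel functions of $t$, then $g$ is jointly Borel, since the suprema may be taken over rational $\tau$.

For general $G$, let $\Pi_m$ be the orthogonal projection onto the polynomials of degree at most $m$ in $z_1,\ldots,z_m$. It commutes with $\cE$ and tends strongly to the identity. Taking differences of $\Pi_mG$ along a sufficiently sparse sequence of $m$, we can write $G=\sum_nG^n$ with polynomials $G^n$ such that the $L^2(\lambda\otimes\gamma)$ norms of $G^n$ and $\cE^{1/2}G^n$ are summable. Let $g^n$ be the function constructed above for $G^n$. Set $g=\sum_ng^n$ where $\sum_nG^n$ converges to $G$, and $g=\infty$ on the remaining null set. Summing \eqref{Lip} over $n$ completes the proof.
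\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
\emph{Existence.} By Lemma~\ref{lem:freq},
\be\label{v2}
\int\|v_t\|^2\,\dd\mu_t\leq4\int\|\omega(t)\nabla F_t\|^2\,\dd\gamma\leq\frac{4C_0^2}{a^2}\langle\dd\Gamma(\Omega^2)\rangle\leq\frac{4C_0^2}{a^2}\langle\cE^2\rangle\,.
\en
The same lemma and the spectral theorem show that $F_t$ is continuously differentiable in $L^2(\gamma)$, with $\ii\partial_tF_t=\dd\Gamma(\omega(t))F_t$. For a real cylinder function $\chi$, the product $\chi F_t$ lies in the form domain of $\cE$, so
\be
\frac{\dd}{\dd t}\int\chi\,\dd\mu_t=2\Im\int\bigl\langle\nabla(\chi F_t),\omega(t)\nabla F_t\bigr\rangle\,\dd\gamma=\int\langle\nabla\chi,v_t\rangle\,\dd\mu_t\,.
\en
The time variable $u=B(t_0)-B(t)$ ranges over a bounded interval, and the velocity with respect to it is $av_t$. By \eqref{v2}, the superposition principle applies and yields a Bohmian process. The marginals at the end points are $\mu_{t_0}$ and $\mu_\infty$ by continuity.

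\emph{A bound across the nodes.} Put $W_t=\Omega^{1/2}\nabla F_t$. Then $\int\|W_t\|^2\dd\gamma=\langle\cE\rangle$ and
\be
\int\|\cE^{1/2}W_t\|^2\dd\gamma=\sum_{i,j}\Omega_i\Omega_j\int|\partial_i\partial_jF_t|^2\dd\gamma=\langle\cE^2\rangle-\langle\dd\Gamma(\Omega^2)\rangle<\infty\,.
\en
Thus Lemma~\ref{lem:Lip} applies to $G=(F,W)$. With the resulting $g$, define
\be
\Lambda_t=1+\frac{g_t+\|W_t\|}{|F_t|}\,,
\en
with $\Lambda_t=\infty$ at the nodes. The denominator cancels against the density of $\mu_t$:
\be\label{Lambda}
\int\!\!\int\Lambda_t^2\,\dd\mu_t\,\lambda(\dd t)\leq3\int\!\!\int\bigl(|F_t|^2+g_t^2+\|W_t\|^2\bigr)\,\dd\gamma\,\lambda(\dd t)<\infty\,.
\en
Consider two points $z,z'$ at which $\Lambda_t$ is finite and whose distance $d$ is finite. We mark values at $z'$ by a prime, and we label the points so that $|F|\geq|F'|$. The identity
\be
\frac WF-\frac{W'}{F'}=\frac{W-W'}{F}+\frac{W'}{F'}\,\frac{F'-F}{F}
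\en
divides both differences by the \emph{larger} of the two values of the wave function. Since $(g+g')/|F|\leq g/|F|+g'/|F'|\leq\Lambda+\Lambda'$, it follows from \eqref{Lip} that
\be
\Bigl\|\frac WF-\frac{W'}{F'}\Bigr\|\leq d\,(\Lambda+\Lambda')\,\Lambda'\leq2d\,(\Lambda^2+\Lambda'^2)\,.
\en
The last bound is symmetric in the two points. As $\Omega^{-1/2}v_t=2\omega(t)\Omega^{-1}\Im(W_t/F_t)$, Lemma~\ref{lem:freq} gives
\be\label{key}
\bigl\|\Omega^{-1/2}\bigl(v_t(z)-v_t(z')\bigr)\bigr\|\leq\frac{4C_0}{a(t)}\bigl(\Lambda_t(z)^2+\Lambda_t(z')^2\bigr)\,d(z,z')\,.
\en

\emph{Uniqueness.} Let $Z,Z'$ be Bohmian processes on one probability space with $Z(t_0)=Z'(t_0)$. By \eqref{v2}, both paths almost surely have finite length in $\hh$, so $D(t)=d(Z(t),Z'(t))$ is bounded and continuous. By \eqref{key},
\be\label{Gronwall}
D(t)\leq\int_{t_0}^t\kappa D\,\dd t'\,,\qquad\kappa(t)=\frac{4C_0}{a(t)}\Bigl(\Lambda_t(Z(t))^2+\Lambda_t(Z'(t))^2\Bigr)\,.
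\en
By (ii) and \eqref{Lambda}, $\int_{t_0}^\infty\kappa\,\dd t$ has finite expectation and is thus almost surely finite. Gronwall's lemma gives $Z=Z'$.

Finally, let $P,P'$ be the distributions of any two Bohmian processes, and $P_z,P'_z$ their conditional distributions given the initial value $z$. We have just shown that $\int P_z\otimes P'_z\,\mu_{t_0}(\dd z)$ is concentrated on the diagonal. Hence, for $\mu_{t_0}$-almost every $z$, $P_z$ and $P_z'$ are the same point mass.
\end{proof}

The same proof works on any bounded time interval on which $\omega_k\leq C\Omega_k$. In particular, it covers the free field in Minkowski space-time, where $\omega_k=k$.

\subsection{Freezing}

\begin{thm}\label{thm:freeze}
Let $\langle\cE^2\rangle<\infty$, let $Z$ be the Bohmian process, and let $\ell(t)=\int_t^\infty\|\dot Z\|_\hh\,\dd t'$.
\begin{itemize}
\item[(a)] We have
\be\label{length}
\bigl(\EE\,\ell(t)^2\bigr)^{1/2}\leq2C_0\langle\cE^2\rangle^{1/2}B(t)\,.
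\en
Almost surely the limit $Z(\infty)$ exists, and $\|Z(t)-Z(\infty)\|_\hh\leq\ell(t)\to0$. The limit has distribution $\mu_\infty$, and it almost surely determines the whole path.
\item[(b)] Let $\Sigma=\TT^3$ and $\langle\cE^s\rangle<\infty$ for some $s>2$. Then almost surely all limits $c_\vk=\varphi_\vk(\infty)$ exist and are non-zero, and \eqref{new} holds. Moreover, for some constant $C$ and all $t$,
\be\label{uniform}
\EE\log\Bigl(1+\sup_{t'\geq t}\,\sup_{\vk\neq0}|\varepsilon_\vk(t')|\Bigr)\leq C\,B(t)\,.
\en
\item[(c)] In the de Sitter case, if $\langle\cE^s\rangle<\infty$ for some $s>6$, the right-hand sides of \eqref{length} and \eqref{uniform} can be replaced by $C\ee^{-3Ht}$.
\end{itemize}
\end{thm}

On $\RR^3$ a typical field has no pointwise Fourier coefficients, and the uniformity is expressed by part (a). Let $\varphi^\infty$ be the field \eqref{field} with $Z(t)$ replaced by $Z(\infty)$; it performs exactly the vacuum motion. Then
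\be
|\varphi(w,t)-\varphi^\infty(w,t)|\leq\ell(t)\,\|r(t)w\|\,.
\en
Here $\|r(t)w\|$ is the vacuum standard deviation of $\varphi(w,t)$, and $\ell(t)$ is the same for all $w$, whatever their location and width.

\begin{proof}
(a) The bound \eqref{length} follows from \eqref{v2} and Minkowski's integral inequality. So $\ell(t_0)<\infty$ almost surely, and the path converges. Its limit has distribution $\mu_\infty$ because $\mu_t\to\mu_\infty$ in total variation. Now take two copies of the process that share the value $Z(\infty)$ and are conditionally independent given it. Their distance $D$ is bounded and satisfies $D(t)\leq\int_t^\infty\kappa D\,\dd t'$, with the integrable $\kappa$ of \eqref{Gronwall}. So the copies coincide, and the conditional distribution of the path is a point mass.

(b) With (c) in mind, suppose more generally that
\be\label{sigma}
\omega_k(t)\leq b(t)\,\Omega_k^\sigma\,,\qquad\langle\cE^s\rangle<\infty\,,\qquad s>2\sigma\geq2\,,
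\en
with integrable $b$. For (b) we take $\sigma=1$ and $b=C_0/a$.

Let $\vk$ run through $\mathbb{Z}^3\setminus\{0\}$, with one representative of each pair $\pm\vk$. As basis we take the constant function and the normalized functions $\cos(\vk\cdot\vx)$ and $-\sin(\vk\cdot\vx)$. We combine the two coordinates belonging to $\vk$ into a complex number $z_\vk$, so that $\varphi_\vk=r_kZ_\vk/\sqrt2$. Let $\nabla_\vk$ be the gradient in these two coordinates and $N_\vk$ the sum of their number operators, which commutes with the time evolution. Since $\mu_\infty\ll\gamma$, almost surely no $Z_\vk(\infty)$ vanishes. By Lemma~\ref{lem:limit}, $c_\vk$ then exists and is non-zero, and
\be\label{eps}
\varepsilon_\vk(t)=\frac{Z_\vk(t)}{Z_\vk(\infty)}-1\,.
\en
The same reasoning shows $\varepsilon_{\bf 0}(t)\to0$ for the constant mode.

Almost surely $\inf_\vk|Z_\vk(\infty)|=0$, so (a) alone does not control \eqref{eps} uniformly. We therefore estimate the logarithmic velocity,
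\be
\frac{|\dot Z_\vk|}{|Z_\vk|}\leq2b\,\Omega_k^\sigma X_\vk(Z(t))\,,\qquad X_\vk=\frac{|\nabla_\vk F_t|}{|F_t|\,|z_\vk|}\,.
\en
For $1<p<2$ there is $C_p$, independent of $\vk$, with
\be\label{Hardy}
\int\frac{|G|^2}{|z_\vk|^p}\,\dd\gamma\leq C_p\int\bigl(|G|^2+|\nabla_\vk G|^2\bigr)\,\dd\gamma\,.
\en
To see this, fix all other coordinates. Outside the unit disk the weight is at most 1. On the disk the Gaussian density is bounded above and below, $|z_\vk|^{-p}$ lies in $L^{p'}$ for some $p'>1$, and the Sobolev space $H^1$ embeds in every $L^{p''}$ with $p''<\infty$. H\"older's inequality then gives \eqref{Hardy}.

We apply \eqref{Hardy} to $F_t$ and to the components of $\nabla_\vk F_t$. Since $\int|\nabla_\vk^2F_t|^2\dd\gamma=\langle N_\vk(N_\vk-1)\rangle$, H\"older's inequality yields
\begin{align}
\int X_\vk^p\,\dd\mu_t&\leq\Bigl(\int\frac{|F_t|^2}{|z_\vk|^p}\dd\gamma\Bigr)^{1-p/2}\Bigl(\int\frac{|\nabla_\vk F_t|^2}{|z_\vk|^p}\dd\gamma\Bigr)^{p/2}\nonumber\\
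&\leq C_p\,\langle1+\cE\rangle^{1-p/2}\,\langle N_\vk^2\rangle^{p/2}\,.\label{Xp}
\end{align}
As $s\geq2$ and $N_\vk$ has integer spectrum, $\sum_\vk\Omega_k^sN_\vk^2\leq\cE^s$. Using H\"older's inequality once more,
\be\label{sum}
\sum_\vk\Omega_k^{\sigma p}\langle N_\vk^2\rangle^{p/2}\leq\langle\cE^s\rangle^{p/2}\Bigl(\sum_\vk\Omega_k^{-(s-2\sigma)p/(2-p)}\Bigr)^{1-p/2}\,.
\en
Choose $p$ so close to 2 that $(s-2\sigma)p/(2-p)>3$; then the last sum converges. Now set
\be
L(t)=\int_t^\infty\sup_\vk\frac{|\dot Z_\vk|}{|Z_\vk|}\,\dd t'\,.
\en
Bounding the supremum by the $\ell^p$ norm and using Jensen's inequality, \eqref{Xp}, and \eqref{sum}, we find
\be
\EE L(t)\leq2\int_t^\infty b(t')\Bigl(\sum_\vk\Omega_k^{\sigma p}\int X_\vk^p\,\dd\mu_{t'}\Bigr)^{1/p}\dd t'\leq C\int_t^\infty b(t')\,\dd t'\,.
\en
In particular, almost surely $L(t_0)<\infty$ and $L(t)\to0$. Gronwall's lemma, applied backwards from $t=\infty$, gives
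\be
|Z_\vk(t)-Z_\vk(\infty)|\leq\bigl(\ee^{L(t)}-1\bigr)|Z_\vk(\infty)|
\en
for all $\vk$ and $t$. Since $L$ is non-increasing, \eqref{uniform} and \eqref{new} follow.

(c) By \eqref{BD}, $\omega_k\leq k^3\ee^{-3Ht}/H^2$ for $k>0$, and by Lemma~\ref{lem:limit}, $\omega_0\leq C\ee^{-3Ht}$. So \eqref{sigma} holds with $\sigma=3$ and $b=C\ee^{-3Ht}$, which improves \eqref{uniform} as claimed. Likewise, the right-hand side of \eqref{v2} can be replaced by $4b^2\langle\cE^6\rangle$, which improves \eqref{length}.
\end{proof}

\section{Limits of Freezing}
\label{sec:sharp}

In this section $\Sigma=\TT^3$. We use product states for which \eqref{guide} can be solved explicitly.

Consider first a coherent state of one real mode $z_1$ with wave number $k>0$. Up to a factor independent of $z_1$, it evolves as $F_t=\exp(\beta\ee^{-\ii\theta_k(t)}z_1)$ with $\beta\in\mathbb{C}\setminus\{0\}$, and all moments of $\cE$ are finite. By \eqref{oneF},
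\be\label{coherent}
Z_1(t)=\mathrm{const.}+2\Re\bigl(\beta\,\ee^{-\ii\theta_k(t)}\bigr)\,.
\en
In the de Sitter case, choose $\beta$ so that $\beta\ee^{-\ii\theta_k(\infty)}$ is imaginary. Then by \eqref{BD}, $|Z_1(t)-Z_1(\infty)|$ is asymptotic to $\frac23|\beta|(k/H)^3\ee^{-3Ht}$. So the rate in Theorem~\ref{thm:freeze}(c) cannot be improved.

Formula \eqref{coherent} holds for any scale factor, whether or not \eqref{A} is satisfied. It shows that $Z_1$ converges if and only if $\theta_k(\infty)<\infty$. This in turn means that the real solutions $r_k\cos(\theta_k+\mathrm{const.})$ of the mode equation have only finitely many zeros. For $a=t^\alpha$ with $0<\alpha\leq1$, conformal time is unbounded and $h'+h^2=a\ddot a+\dot a^2$ is bounded. By Sturm's comparison theorem, the solutions then have infinitely many zeros for all large $k$. Among power laws, Theorem~\ref{thm:freeze} therefore holds exactly for $\alpha>1$.

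Next we show that the uniformity in \eqref{old} can fail for a normalizable state with finite mean particle number.

\begin{prop}\label{prop:counter}
In the de Sitter case there is a dense set of states, each with $\langle\cE^s\rangle<\infty$ for all $0<s<1$, for which every mode converges but almost surely
\be\label{fail}
\sup_{t'\geq t}\,\sup_{\vk}|\varepsilon_\vk(t')|\geq2\qquad\text{for every }t\,.
\en
\end{prop}

\begin{proof}
For $n\geq1$ let $\vk_n=(2^n,0,0)$ and $\delta_n^2=n2^{-n}$. We specify the state by its limit
\be\label{squeezed}
F_\infty=\prod_{n\geq1}(1-\delta_n^2)^{1/4}\exp\bigl(\delta_nz_{\vk_n}^2/4\bigr)\,.
\en
Gaussian integration shows that the $n$-th factor has norm 1, has inner product $(1-\delta_n^2)^{1/4}$ with the vacuum, and has $\langle N_{\vk_n}\rangle=\delta_n^2/(1-\delta_n^2)$. As $\sum\delta_n^2<\infty$, the product converges in $L^2(\gamma)$. For $0<s<1$, we have $\langle\cE^s\rangle\leq\sum_n(1+2^n)^s\langle N_{\vk_n}\rangle<\infty$.

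Fix $n$, drop it from the notation, and put $\vartheta=\theta_k(t)-\theta_k(\infty)\leq0$. The power $z^m$ is an eigenfunction of $N_\vk$ with eigenvalue $m$, so at time $t$ the factor is proportional to $\exp(\delta\ee^{-2\ii\vartheta}z^2/4)$. The modes decouple, and \eqref{guide} becomes the linear equation $\dd Z/\dd\vartheta=\ii\delta\,\ee^{2\ii\vartheta}Z^*$. With $\nu=\sqrt{1-\delta^2}$ and $\zeta=Z|_{t=\infty}$, its solution is
\be
Z=\ee^{\ii\vartheta}\Bigl[\zeta\cos\nu\vartheta-\frac{\ii}{\nu}(\zeta-\delta\zeta^*)\sin\nu\vartheta\Bigr]\,.
\en
Unless $Z$ vanishes identically, which has probability zero, it follows that
\be
\Bigl|\frac Z\zeta-\ee^{\ii(1-\nu)\vartheta}\Bigr|\leq\frac{1-\nu+\delta}{\nu}\,.
\en
The right-hand side tends to 0 as $n\to\infty$. For fixed $t$, on the other hand, \eqref{BD} gives
\be
(1-\nu)|\vartheta|\geq\frac{n}{2^{n+1}}\Bigl(\frac{2^n\ee^{-Ht}}{H}-\frac\pi2\Bigr)\to\infty\,.
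\en
So for all large $n$ there is $t_n>t$ at which $(1-\nu)\vartheta=-\pi$. Then $\varepsilon_{\vk_n}(t_n)\to-2$, which proves \eqref{fail}.

The argument is unchanged if we keep only the factors with $n\geq n_0$ in \eqref{squeezed} and multiply by a normalized polynomial in finitely many other modes, to which Theorems~\ref{thm:exist} and \ref{thm:freeze} apply. As $n_0\to\infty$, this state tends to the polynomial, so such states are dense.
\end{proof}

\section{Consequences for Boltzmann Brains}
\label{sec:BB}

A Boltzmann brain is an observer that arises by a chance fluctuation. A theory is in trouble if it predicts that such observers outnumber ordinary ones, and an eternal universe threatens to produce infinitely many of them. Goldstein, Struyve, and Tumulka \cite{GST15} distinguish two views of what should be counted. On the optimistic view only a functioning brain counts, whereas on the pessimistic view a mere brain configuration does. Freezing has different consequences for the two.

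For the optimistic view, the relevant quantity is the departure from the vacuum motion,
\be
u=\dot\varphi-\frac{\dot r(t)}{r(t)}\varphi=r(t)\dot Z\,.
\en
It would not be enough to know that $u$ becomes small at each place, because rare events could still occur infinitely often in the infinite 4-volume of the future. The following bound excludes that.

\begin{prop}\label{prop:action}
Let $\langle\cE^2\rangle<\infty$, and let $\dd V$ be the space-time volume element. Then
\be
\EE\int_{[t,\infty)\times\Sigma}u^2\,\dd V\leq2C_0\langle\cE\rangle B(t)\,.
\en
Hence, for every $\delta>0$, the maximal number of disjoint space-time regions later than $t$ with $\int u^2\,\dd V\geq\delta$ has expectation at most $2C_0\langle\cE\rangle B(t)/\delta$. Almost surely there is a time after which no such region exists.
\end{prop}

\begin{proof}
Since $a^3r^2=(2\omega)^{-1}$, \eqref{guide} gives $a^3\|u\|_\hh^2=2\|\omega^{1/2}\Im(\nabla F_t/F_t)\|^2$, evaluated at $Z(t)$. By Lemma~\ref{lem:freq}, its expectation is at most $2C_0\langle\cE\rangle/a$. Integrating over time gives the bound, and the other statements follow from it.
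\end{proof}

Suppose one grants, in the spirit of \cite{Tum15}, that the vacuum motion cannot run a brain, and more specifically that an episode of brain activity requires some minimal amount $\delta$ of $\int u^2\,\dd V$. This is an interpretive premise, which we do not prove. Given the premise, the entire future almost surely contains only finitely many disjoint episodes.

For the pessimistic view the conclusion is the opposite. At any one time, a brain configuration within a given Hubble volume is very improbable, as noted in \cite{Tum15}. But the expansion keeps stretching new modes to any given physical scale. Consider the de Sitter case on $\RR^3$. Let $w_1,\ldots,w_n$ be linearly independent real smooth functions with compact support and zero integral, and put
\be
Y_i(t)=\varphi\bigl(a(t)^3w_i(a(t)\,\cdot),\,t\bigr)\,.
\en
These numbers describe the field pattern at a fixed physical scale around the world line $\vx=0$. (The condition of zero integral removes the infrared divergence of the massless field.)

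\begin{prop}\label{prop:recur}
There is a non-degenerate Gaussian measure $\mathcal N$ on $\RR^n$ such that, for every state with $\langle\cE^2\rangle<\infty$, almost surely
\be\label{ergodic}
\frac1T\int_{t_0}^{t_0+T}\chi(Y(t))\,\dd t\to\int\chi\,\dd\mathcal N\qquad(T\to\infty)
\en
for all bounded Lipschitz functions $\chi$. In particular, $Y(t)$ spends a positive fraction of all time in every non-empty open set.
\end{prop}

\begin{proof}
By \eqref{BD}, $r_k(t)=a^{-3/2}\varrho(k/a)$ with $\varrho(p)^2=(H^2+p^2)/(2p^3)$. The functions $\psi_i=\varrho(K)w_i$ lie in $\hh$ because $\hat w_i(0)=0$, and they are linearly independent. Let $\mathcal N$ be the centered Gaussian measure with covariance $\langle\psi_i,\psi_j\rangle$. In terms of the unitary group $U_t\psi=a^{3/2}\psi(a\,\cdot)$ of dilations, Theorem~\ref{thm:freeze}(a) gives
\be\label{Y}
Y_i(t)=Z(t)(U_t\psi_i)\,,\qquad\bigl|Y_i(t)-Z(\infty)(U_t\psi_i)\bigr|\leq\ell(t)\|\psi_i\|\to0\,.
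\en
Under $\gamma$, the process $t\mapsto(z(U_t\psi_i))_i$ is measurable, stationary, and Gaussian, with marginal $\mathcal N$. Since $U_t\to0$ weakly as $t\to\infty$, $\Gamma(U_t)$ converges weakly to the projection onto the constants. So the process is mixing. By Birkhoff's ergodic theorem, its empirical distribution converges weakly to $\mathcal N$ for $\gamma$-almost every $z$. As $\mu_\infty\ll\gamma$, this holds almost surely for $z=Z(\infty)$, and \eqref{Y} gives \eqref{ergodic}.
\end{proof}

Thus every field pattern that can be specified by finitely many such averages, to finite precision, appears again and again near a single comoving observer. Freezing does not remove brain-shaped configurations from the late universe, so in this model a Bohmian solution of the Boltzmann brain problem has to rely on the optimistic view. These conclusions concern a free massless field in a Fock space state on a fixed background. Whether they persist for massive or interacting fields is not addressed by our results.

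\begin{thebibliography}{99}

\bibitem{ABT18} L. Ambrosio, E. Bru\`e, and D. Trevisan:
Lusin type approximation of Sobolev by Lipschitz functions, in Gaussian and $RCD(K,\infty)$ spaces.
\textit{Advances in Mathematics} \textbf{339}: 426--452 (2018)
\url{http://arxiv.org/abs/1712.06315}

\bibitem{AF09} L. Ambrosio and A. Figalli:
On flows associated to Sobolev vector fields in Wiener spaces: an approach \`a la DiPerna-Lions.
\textit{Journal of Functional Analysis} \textbf{256}: 179--214 (2009)

\bibitem{AT14} L. Ambrosio and D. Trevisan:
Well-posedness of Lagrangian flows and continuity equations in metric measure spaces.
\textit{Analysis \& PDE} \textbf{7}: 1179--1234 (2014)
\url{http://arxiv.org/abs/1402.4788}

\bibitem{BDGPZ95} K. Berndl, D. D\"urr, S. Goldstein, G. Peruzzi, and N. Zangh\`\i:
On the global existence of Bohmian mechanics.
\textit{Communications in Mathematical Physics} \textbf{173}: 647--673 (1995)
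\url{http://arxiv.org/abs/quant-ph/9503013}

\bibitem{Bohm52} D. Bohm:
A Suggested Interpretation of the Quantum Theory in Terms of ``Hidden'' Variables, I and II.
\textit{Physical Review} \textbf{85}: 166--193 (1952)

\bibitem{CV13} S. Colin and A. Valentini:
Mechanism for the suppression of quantum noise at large scales on expanding space.
\textit{Physical Review D} \textbf{88}: 103515 (2013)
\url{http://arxiv.org/abs/1306.1579}

\bibitem{CDL08} G. Crippa and C. De Lellis:
Estimates and regularity results for the DiPerna-Lions flow.
\textit{Journal f\"ur die reine und angewandte Mathematik} \textbf{616}: 15--46 (2008)

\bibitem{GST15} S. Goldstein, W. Struyve, and R. Tumulka:
The Bohmian Approach to the Problems of Cosmological Quantum Fluctuations (2015)
\url{http://arxiv.org/abs/1508.01017}

\bibitem{HAM95} B.J. Hiley and A.H. Aziz Mufti:
The Ontological Interpretation of Quantum Field Theory Applied in a Cosmological Context.
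Pages 141--156 in M. Ferrero and A. van der Merwe (editors):
\textit{Fundamental Theories of Physics} \textbf{73}, Dordrecht: Kluwer (1995)

\bibitem{Jan97} S. Janson:
\textit{Gaussian Hilbert Spaces.}
Cambridge University Press (1997)

\bibitem{LR69} H.R. Lewis and W.B. Riesenfeld:
An Exact Quantum Theory of the Time-Dependent Harmonic Oscillator and of a Charged Particle in a Time-Dependent Electromagnetic Field.
\textit{Journal of Mathematical Physics} \textbf{10}: 1458--1473 (1969)

\bibitem{PNSS12} N. Pinto-Neto, G. Santos, and W. Struyve:
The quantum-to-classical transition of primordial cosmological perturbations.
\textit{Physical Review D} \textbf{85}: 083506 (2012)
\url{http://arxiv.org/abs/1110.1339}

\bibitem{Rys12} W. Ryssens:
\textit{On the Quantum-to-Classical Transition of Primordial Perturbations.}
Master thesis, Katholieke Universiteit Leuven (2012)

\bibitem{Ste70} E.M. Stein:
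\textit{Topics in Harmonic Analysis Related to the Littlewood-Paley Theory.}
Princeton University Press (1970)

\bibitem{Str10} W. Struyve:
Pilot-wave theory and quantum fields.
\textit{Reports on Progress in Physics} \textbf{73}: 106001 (2010)
\url{http://arxiv.org/abs/0707.3685}

\bibitem{TT05} S. Teufel and R. Tumulka:
Simple Proof for Global Existence of Bohmian Trajectories.
\textit{Communications in Mathematical Physics} \textbf{258}: 349--365 (2005)
\url{http://arxiv.org/abs/math-ph/0406030}

\bibitem{Tum15} R. Tumulka:
Long-Time Asymptotics of a Bohmian Scalar Quantum Field in de Sitter Space-Time.
\textit{General Relativity and Gravitation} \textbf{48}: 2 (2016)
\url{http://arxiv.org/abs/1507.08542}

\bibitem{Tum18} R. Tumulka:
The Problem of Boltzmann Brains and How Bohmian Mechanics Helps Solve It (2018)
\url{http://arxiv.org/abs/1812.01909}

\bibitem{Val08} A. Valentini:
De Broglie-Bohm Prediction of Quantum Violations for Cosmological Super-Hubble Modes (2008)
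\url{http://arxiv.org/abs/0804.4656}

\end{thebibliography}
\end{document}
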